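\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,dsfont}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cS}{\mathcal S}

\begin{document}

\title[Universal blow-up profile]{Universal blow-up profile for a quasilinear heat equation in several dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the asymptotic shape of blow-up for
$$
u_t=\Delta u^m+a(x)u^p,\qquad x\in\R^N,\quad m,p>1,
$$
in every dimension. If $p<m$ there is only one self-similar profile vanishing at infinity, and every nontrivial nonnegative solution vanishing at infinity converges to it at the blow-up time. No symmetry is assumed, and $a$ may be any bounded nonnegative function with a positive uniform mean, such as a constant or the characteristic function of a periodic set. If $m<p<m(N+2)/(N-2)_+$ there is only one nonconstant radially nonincreasing profile. It attracts every nonconstant radially nonincreasing solution that blows up, whether the reaction acts in a ball or in the whole space.
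\end{abstract}

\maketitle

\section{Introduction}

We deal with the Cauchy problem
\begin{equation}\label{main}
\left\{
\begin{array}{ll}
u_t=\Delta u^m+a(x)u^p,\qquad & x\in\R^N,\ t>0,\\
u(x,0)=u_0(x),
\end{array}\right.
\end{equation}
where $m>1$, $p>1$ and $N\ge1$. The coefficient is measurable, with $0\le a\le a_1$. The datum is bounded, continuous, nonnegative and not identically zero. There is a unique weak solution on a maximal interval $[0,T)$, bounded on compact subintervals. If $T<\infty$ its supremum tends to infinity, and we say that it blows up.

Ferreira and de Pablo \cite{FP1} took $a$ to be the characteristic function of an interval and found the rates at which global solutions grow; see \cite{FP2} for higher dimensions and \cite{FPV} for blow-up. They explain these rates by passing to similarity variables, in which the solution is expected to stabilize to a profile. Whether it does is the basic question about the asymptotics of \eqref{main}. In several dimensions it is delicate already for $a\equiv1$. We study it here in the blow-up range.

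When $a\equiv1$ the equation has solutions of the form
\begin{equation}\label{U}
U(x,t)=(-t)^{-\alpha}\theta\big(x(-t)^\beta\big),\qquad \alpha=\frac1{p-1},\quad \beta=\frac{m-p}{2(p-1)},
\end{equation}
where the profile satisfies
\begin{equation}\label{profile}
\Delta\theta^m+\theta^p=\alpha\theta-\beta\,\xi\cdot\nabla\theta,\qquad \xi\in\R^N.
\end{equation}
Radially decreasing profiles are constructed in \cite[Chapter IV]{SGKM} for
$$
1<p<p_S=\frac{m(N+2)}{(N-2)_+}.
$$
They represent global, regional and single point blow-up when $p<m$, $p=m$ and $p>m$, respectively.

For $p=m$ the rescaled equation is a gradient flow, and the asymptotics in $\R^N$ were obtained by Cort\'azar, del Pino and Elgueta \cite{CPE1,CPE2}. For $p\ne m$ no analogue of the Giga--Kohn energy \cite{GK} is known. The closest earlier results are one-dimensional. Galaktionov \cite{G2} proved convergence to a unique profile for $p<m$ and compactly supported data, by intersection comparison with the translates of $U$ in space and time. The case $p>m$ is treated in \cite{G1,BG}. Translations are of no such use for radial solutions when $N\ge2$. As far as we know, for $N\ge2$ and $p\neq m$ both the uniqueness of the profile and the convergence to it have remained open. For recent work on blow-up rates and sets with a weighted reaction see \cite{FIS}.

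Our first result settles uniqueness.

\begin{teo}\label{teo-profile}
\begin{enumerate}
\item If $1<p<m$, equation \eqref{profile} has exactly one nontrivial nonnegative continuous weak solution $\theta$ tending to zero at infinity. It is radially nonincreasing, and its support is a ball $\overline{B_{\xi_*}}$.
\item If $m<p<p_S$, equation \eqref{profile} has exactly one bounded nonnegative continuous weak solution $\theta$ that is radially nonincreasing and not constant. It is positive, and $|\xi|^{2/(p-m)}\theta(\xi)$ has a finite positive limit at infinity.
\end{enumerate}
\end{teo}

For $p<m$ this profile describes every solution. We only ask that the coefficient have a uniform mean,
\begin{equation}\label{mean}
\lim_{R\to\infty}\frac1{|B_R|}\int_{B_R(x)}a=1\qquad\text{uniformly in }x\in\R^N.
\end{equation}
Any other positive mean is reduced to $1$ by rescaling $x$ and $t$. Thus the reaction may be confined to a periodic array of balls, or switched off on any bounded set.

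\begin{teo}\label{teo-HS}
Let $1<p<m$, assume \eqref{mean}, and let $u_0(x)\to0$ as $|x|\to\infty$. Then $T<\infty$ and
\begin{equation}\label{conv}
\lim_{t\to T}\ \sup_{\xi\in\R^N}\Big|(T-t)^\alpha u\big(\xi(T-t)^{-\beta},t\big)-\theta(\xi)\Big|=0.
\end{equation}
If $u_0$ has compact support, then for every $\mu\in(0,\xi_*)$ and $t$ close to $T$,
$$
B_{(\xi_*-\mu)(T-t)^{-\beta}}\subset\{u(\cdot,t)>0\}\subset B_{(\xi_*+\mu)(T-t)^{-\beta}}.
$$
\end{teo}

In particular, $(T-t)^\alpha u(x,t)$ tends at every point to the constant $\theta(0)$, which depends only on $m$, $p$ and $N$. For $p>m$ we have the following result, which includes the reaction localized in a ball.

\begin{teo}\label{teo-LS}
Let $m<p<p_S$ and $a=\mathds 1_{B_L}$, $0<L\le\infty$. Let $u_0$ be radially nonincreasing and not constant. If $T<\infty$, then \eqref{conv} holds.
\end{teo}

We do not treat nonradial data when $p>m$, nor the range $p\ge p_S$.

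To explain the proofs, consider the functions
\begin{equation}\label{rescaled}
u_\lambda(x,t)=\lambda^\alpha u(\lambda^{-\beta}x,T+\lambda t),\qquad \lambda\to0,
\end{equation}
which solve the equation with coefficient $a(\lambda^{-\beta}x)$. If $p>m$ this rescaling magnifies a neighbourhood of the origin. If $p<m$ it collapses the initial datum to a point and replaces $a$ by its mean, much as it replaces $a$ by a Dirac mass in \cite{FP1}. In both cases the limits are radial solutions defined for all $t<0$, and we must show that $U$ is the only one.

This rests on two observations. First, there is a profile along which $-\xi\theta'/\theta$ increases, and with this quantity as independent variable the profile equation preserves an order. Hence a single value of $\theta(0)$ separates the solutions that cross zero from those that do not. Second, a shift in time becomes invisible as $t\to-\infty$. This allows us to compare a limit of \eqref{rescaled} with all those solutions, arbitrarily shifted, and to squeeze it between the two families. The monotonicity of $-\xi\theta'/\theta$ is familiar from Kwong's work on ground states \cite{K}. Intersection comparison goes back to Sturm, see \cite{An,G3}, and the continuation argument is in the spirit of Serrin's sweeping principle.

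We use freely the following standard facts, see \cite{V,SGKM}. The comparison principle holds, and positivity at a point persists in time. Bounded families of solutions are locally equicontinuous \cite{D}. Where $u>0$ and $a$ is constant, $u$ is smooth, and analytic in $x$ \cite{F}.

Section~\ref{sect-profiles} classifies the solutions of the profile equation. Section~\ref{sect-ancient} proves the rigidity of ancient solutions. Section~\ref{sect-asymp} contains the blow-up rate and the proofs of the three theorems. Throughout, $1<p<p_S$ and $p\ne m$.

\section{Self-similar profiles}\label{sect-profiles}

In radial form \eqref{profile} reads
\begin{equation}\label{ode}
(\theta^m)''+\frac{N-1}\xi(\theta^m)'+\theta^p=\alpha\theta-\beta\xi\theta'.
\end{equation}
The constant $\kappa=\alpha^\alpha$ is a solution. For $A>\kappa$ let $\theta_A$ be the solution with $\theta_A(0)=A$, $\theta_A'(0)=0$. Let $(0,\xi_A)$ be the maximal interval on which $\theta_A>0>\theta_A'$.

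\begin{prop}\label{prop-ode}
There is $A_*>\kappa$ with the following properties.
\begin{enumerate}
\item Let $\theta=\theta_{A_*}$ and $\xi_*=\xi_{A_*}$. If $p<m$, then $\xi_*<\infty$ and $\theta(\xi_*)=(\theta^m)'(\xi_*)=0$. If $p>m$, then $\xi_*=\infty$ and $\xi^{2/(p-m)}\theta$ has a finite positive limit.
\item If $A>A_*$, then $\xi_A<\infty$ and $\theta_A(\xi_A)=0>(\theta_A^m)'(\xi_A)$.
\item If $\kappa<A<A_*$, then either $\xi_A<\infty$ and $\theta_A(\xi_A)>0=\theta_A'(\xi_A)$, or $p<m$ and $\xi_A=\infty$.
\end{enumerate}
Moreover, if $p>m$ then $\xi_A$ stays bounded as $A\downarrow\kappa$.
\end{prop}

\subsection{Phase variables}

Put
$$
\gamma=\frac{m-p}m,\qquad b=\frac{p-1}m,\qquad\text{so that}\quad b>0,\quad 0<b+\gamma<1,
$$
and define
$$
P=-\frac{m\xi\theta'}\theta,\qquad X=\xi^2\theta^{p-m},\qquad Y=\frac\alpha2\,\xi^2\theta^{1-m},\qquad g=2+\gamma P.
$$
A dot denotes the derivative with respect to $y=\log\xi$, and $D=\dot P$. Equation \eqref{ode} gives
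\begin{equation}\label{sys}
D=P^2-(N-2)P+X-gY,\qquad \dot X=gX,\qquad \dot Y=(g+bP)Y.
\end{equation}
Differentiating the first relation and eliminating $X$, we get
\begin{equation}\label{Ddot}
\dot D=HD+gP(N-2-P)-Y(\gamma D+bgP),\qquad H=2P+2-N+g.
\end{equation}
While $gP>0$, the quotient $\eta=D/(gP)$ therefore satisfies
\begin{equation}\label{eta}
\dot\eta=H\eta-(g+\gamma P)\eta^2+N-2-P-Y(b+\gamma\eta).
\end{equation}
Near $\xi=0$ the functions $P,D,X,Y$ are smooth in $\xi^2$ and have a simple zero. As $\xi\to0$,
\begin{equation}\label{origin}
\eta\to1,\qquad \frac YP\to\frac{N\alpha}{2(A^{p-1}-\alpha)},\qquad \frac XP\to\frac{NA^{p-1}}{A^{p-1}-\alpha}.
\end{equation}
We also use the flux $J=-(\theta^m)'-\beta\xi\theta$, for which
\begin{equation}\label{flux}
(\xi^{N-1}J)'=\xi^{N-1}\big(\theta^p-(\alpha+N\beta)\theta\big).
\end{equation}

\begin{lema}\label{lem-end}
If $\xi_A<\infty$ and $\theta_A(\xi_A)=0$, then $P\to\infty$ as $\xi\to\xi_A$, and one of the following holds:
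\begin{enumerate}
\item[(a)] $(\theta_A^m)'(\xi_A)<0$ and $Y/P\to0$;
\item[(b)] $p<m$, $(\theta_A^m)'(\xi_A)=0$ and $Y/P\to1/(m-p)$.
\end{enumerate}
If $p<m$ and $D>0$ in $(0,\xi_A)$, then $\xi_A<\infty$ and $\theta_A(\xi_A)=0$.
\end{lema}

\begin{proof}
By \eqref{flux} the limit $J(\xi_A)=-(\theta^m)'(\xi_A)\ge0$ exists. If it is positive we have (a). If it is zero, then $|J|\le C(\xi_A-\xi)\theta$, so that $-(\theta^m)'/\theta\to\beta\xi_A$. This forces $\beta>0$ and gives (b).

Now let $p<m$ and $D>0$. Since $P$ cannot return to zero, we only have to exclude $\xi_A=\infty$. In that case $\theta\to0$, so $\xi^{N-1}J$ is eventually decreasing. If $J\ge0$ for all large $\xi$, then $-(\theta^m)'\ge\beta\xi\theta$ and $\theta$ vanishes at a finite point. Otherwise $\xi^{N-1}J\le-\delta<0$ for large $\xi$, whence $\beta\xi^N\theta\ge\delta$. As $P$ is increasing, this gives $P\le mN$. But $Y\to\infty$ and $X/Y\to0$, so $D\to-\infty$ by \eqref{sys}, a contradiction.
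\end{proof}

We next describe the two ends of the family.

\smallskip
\emph{Large $A$.} The function $A^{-m}\theta_A^m(A^{(m-p)/2}\xi)$ converges to the radial solution of
$$
\Delta\phi+\phi^{p/m}=0,\qquad \phi(0)=1.
$$
Since $p<p_S$, $\phi$ vanishes at a finite radius with negative slope. By \eqref{flux} the convergence is $C^1$ up to that radius. The orbit of $\phi$ solves \eqref{sys} with $Y=0$, and $P\to\infty$ at a finite value of $y$.

Along this orbit $D>0$. Indeed, at a first zero of $D$ we would have $X=P(N-2-P)$ and $\dot D=gX$. If $p<m$ this derivative is positive, which is impossible. If $p>m$, Pohozaev's identity gives $X>\frac{p+m}{2m}P(N-2-P)$, again a contradiction. Hence the orbit is a graph $X=X_0(P)$, $0<P<\infty$, with
\begin{equation}\label{LE}
D_0(P):=P^2-(N-2)P+X_0(P)>0,\quad X_0'=\frac{gX_0}{D_0},\quad \int^\infty\frac{dP}{D_0}<\infty.
\end{equation}

\emph{$A$ close to $\kappa$.} The function $(\theta_A-\kappa)/(A-\kappa)$ converges locally, with all its derivatives, to the solution $\psi$ of the linearized equation with $\psi(0)=1$. While $\psi'<0$, the function $\eta$ converges to $\bar\eta=\frac12(1+\xi\psi''/\psi')$. By \eqref{eta},
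$$
\dot{\bar\eta}=(1-\bar\eta)(2\bar\eta+N-2)-\tfrac\alpha2\kappa^{1-m}e^{2y}(b+\gamma\bar\eta),\qquad \bar\eta(-\infty)=1.
$$
As $b+\gamma>0$, we have $\bar\eta<1$ near $\xi=0$, and this persists. For $0\le\bar\eta\le1$ we have $b+\gamma\bar\eta\ge\min\{b,b+\gamma\}>0$. So $\bar\eta$ becomes negative at a finite point.

If $p>m$, the same lower bound holds for all $\bar\eta\le1$. Then $\bar\eta\to-\infty$ at a finite point, where $\psi'$ changes sign. This proves the last assertion of Proposition~\ref{prop-ode}.

\subsection{A distinguished profile}

Call an orbit \emph{admissible} on an interval $(0,\xi)$ if there
$$
\eta>0,\qquad b+\gamma\eta>0.
$$
If $p<m$ the second condition follows from the first. Every orbit is admissible near $\xi=0$. While it is admissible, $\dot P=gP\eta$ shows that $P$ increases and $g$ stays positive.

\begin{lema}\label{lem-exist}
There is $A_*>\kappa$ whose orbit is admissible on $(0,\xi_{A_*})$. It satisfies part (1) of Proposition~\ref{prop-ode}. If $p>m$, then $\inf\eta>0$ and $P\to2/|\gamma|$ along it.
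\end{lema}

\begin{proof}
\textsc{Step $i)$} \emph{Admissibility can only be lost transversally.} Suppose that $\eta=\dot\eta=0$ at the first point where it is lost. Then $\dot P=0$, and \eqref{eta} gives $\ddot\eta=-b\dot Y<0$. This is incompatible with $\eta>0$ before that point.

Suppose now that $p>m$, and that at the first such point $\dot\eta=0$ and
$$
\eta=\eta_1:=\frac b{|\gamma|}=\frac{p-1}{p-m}>1.
$$
Then \eqref{eta} gives $\ddot\eta=\big((2+\gamma+2b)\eta_1-1\big)\dot P>0$. This is incompatible with $\eta<\eta_1$ before that point.

\textsc{Step $ii)$} \emph{Shooting.} Let $\mathcal B$ be the set of $A>\kappa$ for which admissibility is first lost through $\eta=0$. It is open by Step $i)$, and it contains all $A$ close to $\kappa$.

If $p>m$, let $\mathcal A$ be the set of $A$ for which admissibility is first lost through $\eta=\eta_1$. It is open. It contains all large $A$, because along the orbit of $\phi$ we have $D>0$, so that $\eta\to\infty$ as $g\downarrow0$.

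If $p<m$, choose $\varepsilon>0$ with $1-\gamma\varepsilon>b+\gamma$. By \eqref{sys}, for $P_0$ large we have $D/P>g+bP$ in the region
$$
\mathcal T=\{P>P_0,\ Y<\varepsilon P\}.
$$
In $\mathcal T$, therefore, $P$ increases and $Y/P$ decreases, and an orbit that enters $\mathcal T$ stays there with $D>0$. Let $\mathcal A$ be the set of $A$ whose orbit enters $\mathcal T$ while still admissible. It is open and contains all large $A$.

In both cases $\mathcal A$ and $\mathcal B$ are disjoint, so some $A_*>\kappa$ belongs to neither. Its orbit is admissible on $(0,\xi_{A_*})$.

\textsc{Step $iii)$} \emph{Behaviour at the end.} If $p<m$, Lemma~\ref{lem-end} applies. Alternative (a) would put $A_*$ in $\mathcal A$, so (b) holds.

If $p>m$, then $P$ is increasing and less than $2/|\gamma|$. Hence $\xi_{A_*}=\infty$ and $Y\to\infty$. If $\eta\le\eta_1/2$ at some large $y$, then \eqref{eta} gives $\dot\eta\le C-bY/2\le-1$ from then on, and $\eta$ reaches zero. Hence $\inf\eta>0$. Now $\dot g=\gamma P\eta\,g$ shows that $g$ decays exponentially in $y$. So $P\to2/|\gamma|$, and $X$ has a finite positive limit.
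\end{proof}

\subsection{Comparison with the other orbits}

\begin{proof}[Proof of Proposition~\ref{prop-ode}]
Along the orbit of $A_*$ the function $P$ increases from $0$ to $P_\infty$, where $P_\infty=\infty$ if $p<m$ and $P_\infty=2/|\gamma|$ if $p>m$. Write this orbit as $D=D_*(P)$, $Y=Y_*(P)$. Admissibility means that
$$
D_*>0,\qquad G_*:=\gamma D_*+bgP>0.
$$
For $A\ne A_*$, as long as $0<P<P_\infty$, define
$$
z=\log\frac Y{Y_*(P)},\qquad d=D-D_*(P).
$$
By \eqref{sys} and \eqref{Ddot},
\begin{equation}\label{zd}
\dot z=-\frac{g+bP}{D_*}\,d,\qquad \dot d=(H-D_*'-\gamma Y)\,d-G_*\,(Y-Y_*).
\end{equation}

As $y\to-\infty$, \eqref{origin} shows that $z$ has a nonzero limit with the sign of $A_*-A$. Also $d=O(e^{2y})$, while the coefficient of $d$ in the second equation tends to $2-N<2$. By variation of constants from $y=-\infty$, $d$ has the sign of $-z$ for $y$ very negative. By \eqref{zd} these signs persist and $|z|$ increases. Thus
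\begin{equation}\label{order}
\begin{array}{ll}
D<D_*(P),\quad \inf z>0,&\quad\text{if }A<A_*,\\[1mm]
D>D_*(P),\quad \sup z<0,&\quad\text{if }A>A_*.
\end{array}
\end{equation}

\emph{The case $p<m$.} Here $Y_*(P)/P\to1/(m-p)$ as $P\to\infty$. If $A<A_*$, then \eqref{order} excludes both alternatives of Lemma~\ref{lem-end}, which proves (3). If $A>A_*$, then $D>0$, so $\theta_A$ vanishes at a finite point, and \eqref{order} excludes (b). This proves (2).

\emph{The case $p>m$.} Since $\eta$ lies between two positive constants along the orbit of $A_*$, we have $D_*\le Cg$ and, by \eqref{Ddot},
$$
D_*'\le H+\frac{gP}{D_*}(N-2-P)\le C.
$$
Therefore \eqref{zd} gives $\frac{d}{dy}|d|\ge(|\gamma|Y-C)|d|$. If $P$ remained in $(0,P_\infty)$ for all $y$, then $Y\to\infty$, and so $|D|\to\infty$. This is impossible, so $P$ leaves that interval at a finite point.

If $A<A_*$, the bound $\dot P<Cg$ prevents $P$ from reaching $P_\infty$. Hence $P$ returns to zero, which proves (3).

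If $A>A_*$, then $D>0$ and $P$ reaches $P_\infty$. By \eqref{sys} and \eqref{LE},
$$
\frac d{dy}\big(X-X_0(P)\big)=g\Big(1-\frac{X_0}{D_0}\Big)\big(X-X_0(P)\big)+\frac{g^2X_0Y}{D_0}.
$$
Near $\xi=0$ we have $X>X_0(P)$, by \eqref{origin} and $X_0(P)/P\to N$. Hence $X>X_0(P)$ throughout. When $P\ge P_\infty$ we have $g\le0$, and then $D\ge D_0(P)$. By \eqref{LE}, $P\to\infty$ at a finite point. There $\theta_A$ vanishes, and Lemma~\ref{lem-end} gives (2).
\end{proof}

We extend $\theta_A$ beyond $\xi_A$ by its final value:
$$
\Theta_A(\xi)=\theta_A(\min\{\xi,\xi_A\}),\qquad \Theta_\kappa\equiv\kappa.
$$
From now on $\theta$ denotes $\Theta_{A_*}$, which is a weak solution of \eqref{profile}, and $U$ is the corresponding solution \eqref{U}. The function $\Theta_A(\xi)$ is continuous in $A\in[\kappa,\infty)$; at $A_*$ this follows from continuous dependence and monotonicity in $\xi$. We need two more precise facts.

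\begin{enumerate}
\item[(C1)] For $A>A_*$, $\xi_A$ is locally bounded, and $|(\theta_A^m)'|\ge\delta$ wherever $0<\theta_A\le\delta$, with $\delta>0$ locally independent of $A$.
\item[(C2)] For $\kappa\le A<A_*$, $\Theta_A$ is positive, and $\Theta_A$ and $\Theta_A'/\xi$ depend continuously on $A$, uniformly on bounded intervals. If $p>m$, then $\xi_A$ is locally bounded, also near $A=\kappa$.
\end{enumerate}
The first follows from \eqref{flux}, since $J(\xi_A)>0$ and $J$ hardly changes near $\xi_A$. The second holds because a critical point of a nonconstant positive solution of \eqref{ode} is nondegenerate.

\section{Ancient solutions}\label{sect-ancient}

In this section $a\equiv1$ and $r=|x|$.

\begin{teo}\label{teo-rigid}
Let $\cS$ be a set of nonnegative solutions in $\R^N\times(-\infty,0)$, compact for locally uniform convergence and invariant under the maps
$$
u\mapsto\lambda^\alpha u(\lambda^{-\beta}x,\lambda t),\qquad\lambda>0.
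$$
Assume that, for some $C_0$, every $u\in\cS$ is radially nonincreasing and satisfies:
\begin{enumerate}
\item $C_0^{-1}\le(-t)^\alpha u(0,t)\le C_0$;
\item if $p<m$, $u(r,t)=0$ for $r\ge C_0(-t)^{-\beta}$;
\item if $p>m$, $u(\cdot,t)$ is not constant for any $t$.
\end{enumerate}
Then $U$ is the only possible element of $\cS$.
\end{teo}

\subsection{Estimates}

Let $v=\frac m{m-1}u^{m-1}$ be the pressure. Where $u>0$,
\begin{equation}\label{pressure}
v_t=(m-1)v\Delta v+|\nabla v|^2+(m-1)u^{p-1}v.
\end{equation}
For radial solutions, the function $k=-v_r/r$ satisfies
\begin{equation}\label{k}
k_t=(m-1)v\,\Delta_{N+2}k-(m+1)rkk_r-\big(N(m-1)+2\big)k^2+(p+m-2)u^{p-1}k,
\end{equation}
where $\Delta_{N+2}$ is the radial Laplacian in dimension $N+2$.

\begin{lema}\label{lem-est}
Let $u\in\cS$. Then $k>0$ wherever $u>0$, the origin included. Moreover:
\begin{enumerate}
\item if $p<m$, then $u^m$ is $C^1$ in $r$ and $|(u^m)_r|\le Cu$;
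\item if $p>m$, then $u\ge\delta>0$ on each bounded set.
\end{enumerate}
The constants are uniform for $u\in\cS$ and $t$ in compact subsets of $(-\infty,0)$.
\end{lema}

\begin{proof}
We have $k\ge0$. If $k$ vanished at a point where $u>0$, the strong maximum principle for \eqref{k} would make $u(\cdot,t)$ constant on its positivity set, hence on $\R^N$. This is excluded.

For (1) we follow the idea of the Aronson--B\'enilan estimate \cite{AB}. By scaling it suffices to take $t=-1$. Approximate $u(\cdot,t_1)$ uniformly by smooth radially nonincreasing data that are equal to a positive constant outside a ball. If $t_1<-1$ is close to $-1$, depending only on $C_0$, the corresponding classical solutions are uniformly bounded up to $t=-1$. For $C$ large, $C+(t-t_1)^{-1}$ is a supersolution of \eqref{k}. In the limit we get $0\le-v_r\le Cr$ at $t=-1$. Since $(u^m)_r=uv_r$ and the support is bounded, (1) follows.

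For (2), compactness gives $r_0>0$ with $u(r_0,-1)>0$ for all $u\in\cS$. By scaling, $u(\cdot,t)$ is positive in the ball of radius $r_0(-t)^{-\beta}$. This radius tends to infinity as $t\to-\infty$, and positivity persists, so $u>0$ everywhere. Compactness makes the lower bound uniform.
\end{proof}

\subsection{Intersection comparison}

For $A\ge\kappa$, $A\ne A_*$, $h\in\R$ and $t<h$, put
$$
W=W_{A,h}(r,t)=(h-t)^{-\alpha}\Theta_A\big(r(h-t)^\beta\big).
$$
If $A>\kappa$, this is a classical solution in the region $r(h-t)^\beta<\xi_A$. In the complement, which we call the \emph{flat part}, it does not depend on $r$. For $A=\kappa$ it is flat everywhere. Define
$$
w=w_{A,h}=\begin{cases}u^m-W^m&\text{if }A>A_*,\\ W^m-u^m&\text{if }A<A_*.\end{cases}
$$
We say that $w(\cdot,t)$ is \emph{ordered} if there are no $r_1<r_2$ with
$$
w(r_1,t)>0>w(r_2,t).
$$
This property is preserved under pointwise limits. Off the flat part, where $u>0$,
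\begin{equation}\label{lin}
w_t=mu^{m-1}\Delta w+cw,
\end{equation}
with
$$
c=m\,\frac{(u^{m-1}-W^{m-1})\Delta W^m+u^{m+p-1}-W^{m+p-1}}{u^m-W^m}.
$$
The coefficient $c$ is smooth there, and it is bounded on bounded sets on which $W\ge\delta$ and $h-t\ge\delta$.

\begin{lema}\label{lem-sturm}
Let $u\in\cS$ and $t_1<t_2<\min\{0,h\}$. If $w(\cdot,t_1)$ is ordered, so is $w(\cdot,t_2)$.

If $p>m$ and $\kappa<A<A_*$, the same holds for $t_1<t_2<h$ and any radially nonincreasing solution of \eqref{main} bounded on $[t_1,t_2]$, provided there is $R$ such that on this time interval: $W$ is flat for $r\ge R$, and in a neighbourhood of $\overline{B_R}$ we have $a=1$ and $k>0$ wherever $u>0$.
\end{lema}

\begin{proof}
The case $A=\kappa$ is trivial. Otherwise there is $R$ such that, for $t\in[t_1,t_2]$, the function $w(\cdot,t)$ is either nonnegative or nondecreasing on $[R,\infty)$. Let
$$
M(t)=\sup_{r_1\le r_2}\min\{w(r_1,t),-w(r_2,t)\}.
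$$
Positive values of $M$ are attained with $r_2\le R$, and the positive part of $M$ is continuous.

Suppose that $M(t_2)>0$. Given $\Lambda>0$, the function $e^{-\Lambda t}M(t)$ has a positive maximum at some $t_*\in(t_1,t_2]$. We may choose points $r_1<r_2\le R$ realizing $M(t_*)$ so that $r_1$ is a local maximum and $r_2$ a local minimum of $w(\cdot,t_*)$. We claim that both points lie off the flat part, and that $u>0$ and $W\ge\delta$ at them, with $\delta$ independent of $\Lambda$.

If $A<A_*$, then $W\ge\delta$ on $[0,R]$ and $u(r_1)\ge u(r_2)>W(r_2)$. Since $k>0$, $w$ has no critical point in the flat part of $[0,R]$ at which $u>0$.

If $A>A_*$, then $u(r_1)>W(r_1)\ge W(r_2)>u(r_2)$, so it suffices to examine $r_2$. For $p>m$ we use part (2) of Lemma~\ref{lem-est}. For $p<m$, part (1) gives
$$
0<|(W^m)_r|=|(u^m)_r|\le Cu\le CW\qquad\text{at }r_2.
$$
Thus $u(r_2)>0$, and $W(r_2)\ge\delta$ by (C1). The claim is proved.

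Now take $\Lambda$ larger than the resulting bound on $c$. By \eqref{lin}, both $e^{-\Lambda t}w(r_1,t)$ and $-e^{-\Lambda t}w(r_2,t)$ have negative derivative at $t_*$. So $e^{-\Lambda t}M(t)$ is larger slightly before $t_*$, a contradiction.
\end{proof}

We call $A\ne A_*$ \emph{good} if $w_{A,h}(\cdot,t)$ is ordered for all $u\in\cS$, all $h\in\R$ and all $t<\min\{0,h\}$.

\begin{lema}\label{lem-transv}
Let $A$ be good, $u\in\cS$ and $w=w_{A,0}$. If $w(r_0,-1)=0$ and $\Theta_A(r_0)>0$, then $w_r/r>0$ at $(r_0,-1)$. At $r_0=0$ this quotient means $w_{rr}$.
\end{lema}

\begin{proof}
In the flat part this is the inequality $k>0$. So let $A>\kappa$ and $r_0<\xi_A$.

The zero has finite order. Otherwise analyticity would give $u(\cdot,-1)=\theta_A$ on $[0,\xi_A)$. For $A>A_*$ this contradicts part (1) or (2) of Lemma~\ref{lem-est} at $\xi_A$. For $A<A_*$ it contradicts $k>0$ if $\xi_A<\infty$, and the boundedness of the support if $\xi_A=\infty$.

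We now use Sturm's description of a multiple zero, see \cite{An,G3}. By \eqref{lin}, the leading part of the Taylor expansion of $w$ at $(r_0,-1)$, with time counted twice, is a polynomial solution of a heat equation with constant coefficient.

Suppose that $r_0>0$ and that the order is $n$. For earlier times this polynomial is a rescaled Hermite polynomial with $n$ simple zeros. So $w$ has at least $n$ changes of sign slightly before $t=-1$. An ordered function changes sign at most once, and only from negative to positive. Hence $n=1$ and $w_r>0$.

If $r_0=0$ the order is even, say $2n$. For earlier times the polynomial is a Laguerre polynomial in $r^2$ with $n$ simple positive zeros, so again $n=1$. If $w_{rr}(0,-1)<0$, then slightly before $t=-1$ the function $w$ would change sign from positive to negative near the origin. Hence $w_{rr}(0,-1)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-rigid}]
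We show that every $A\ne A_*$ is good, and then let $A\to A_*$.

\textsc{Step $i)$} \emph{A criterion.} Suppose that for some $\varepsilon>0$,
\begin{equation}\label{crit}
w_{A,h}(\cdot,-1)\ \text{ is ordered for all }u\in\cS\text{ and }|h|\le\varepsilon.
\end{equation}
Then $A$ is good. Indeed, the scaling with $\lambda=-t$ transforms $w_{A,h}(\cdot,t)$ into $w_{A,h/\lambda}(\cdot,-1)$, computed for another element of $\cS$. So $w_{A,h}(\cdot,t)$ is ordered for all very negative $t$, and Lemma~\ref{lem-sturm} covers the later times.

Note also that if $w(\cdot,-1)$ is not ordered, there is $r_0>0$ with
\begin{equation}\label{bad}
W(r_0,-1)>0,\qquad w(r_0,-1)=0,\qquad w_r(r_0,-1)\le0.
\end{equation}
It suffices to take the first zero after $r_1$. By (C1), (C2) and hypothesis (2), $r_0$ is bounded, locally uniformly in $A$ and for $|h|\le1/2$.

\textsc{Step $ii)$} \emph{Starting points.} The value $A=\kappa$ is good because $u$ is nonincreasing.

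Let $A$ be large and $|h|\le1/2$. If $p<m$, then $\Theta_A\to\infty$ locally uniformly as $A\to\infty$, so $w(\cdot,-1)\le0$. If $p>m$, the convergence to $\phi$ shows that $\xi_A\to0$, and that $|(\theta_A^m)'|\to\infty$ uniformly on the set where $0<\theta_A\le2^\alpha C_0$. The functions $u^m(\cdot,-1)$ are uniformly Lipschitz near the origin, so \eqref{bad} is impossible. In both cases \eqref{crit} holds, and all large $A$ are good.

\textsc{Step $iii)$} \emph{Continuation.} The good values form a relatively closed subset of $[\kappa,A_*)$ and of $(A_*,\infty)$. We claim that this subset is also relatively open.

Let $A$ be good. If \eqref{crit} does not hold for all values near $A$, there are $A_j\to A$, $h_j\to0$ and $u_j\in\cS$ for which \eqref{bad} holds at some points $r_j$. Along a subsequence, $u_j\to u\in\cS$ and $r_j\to r_0$.

The common value of $u_j$ and $W_j$ at $(r_j,-1)$ stays away from zero. For $A<A_*$ this follows from (C2). For $A>A_*$ and $p>m$ it follows from Lemma~\ref{lem-est}. For $A>A_*$ and $p<m$, \eqref{bad} and Lemma~\ref{lem-est} give
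$$
|(W_j^m)_r|\le|(u_j^m)_r|\le CW_j\qquad\text{at }(r_j,-1),
$$
and we apply (C1).

Hence $u_j\to u$ smoothly near $(r_0,-1)$. Dividing the last inequality in \eqref{bad} by $r_j$ and passing to the limit, we obtain $w=0$ and $w_r/r\le0$ at $(r_0,-1)$, with $\Theta_A(r_0)>0$. This contradicts Lemma~\ref{lem-transv}. By connectedness, every $A\ne A_*$ is good.

\textsc{Step $iv)$} \emph{Conclusion.} Let $u\in\cS$ and $t<0$. Letting $A\to A_*$ from both sides, we find that for every $h>t$ the difference
$$
u(\cdot,t)-U(\cdot,t-h)
$$
does not change sign. Choose $h_0>t$ so that it vanishes at the origin. For $h>h_0$ it is positive at the origin, hence nonnegative everywhere. For $t<h<h_0$ it is nonpositive everywhere. Therefore $u(\cdot,t)=U(\cdot,t-h_0)$.

By uniqueness the two solutions agree at later times. Since $u$ blows up exactly at time $0$, we get $h_0=0$. As $t$ is arbitrary, $u=U$.
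\end{proof}

\section{Blow-up rate and asymptotic profile}\label{sect-asymp}

We now return to problem \eqref{main}. Under the hypotheses of Theorem~\ref{teo-LS}, the solution is radially nonincreasing, as one sees by approximating $a$ by smooth functions with the same monotonicity. Under \eqref{mean}, for any points $x_j$ and any $R_j\to\infty$,
\begin{equation}\label{weak}
a(x_j+R_jx)\rightharpoonup1\qquad\text{weakly-$*$ in }L^\infty(\R^N),
\end{equation}
because the averages over every ball converge.

\subsection{The rate}

The next lemma is a doubling argument of a well-known type, see \cite{Hu}. For $p>m$ it relies on a theorem of Souplet \cite{S}: \emph{if $1<m<p<p_S$, the equation $u_t=\Delta u^m+u^p$ has no nontrivial bounded nonnegative radial weak solution in $\R^N\times\R$.}

\begin{lema}\label{lem-rate}
Under the hypotheses of Theorem~\ref{teo-HS} or Theorem~\ref{teo-LS}, we have $T<\infty$ and
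$$
C^{-1}(T-t)^{-\alpha}\le\|u(\cdot,t)\|_\infty\le C(T-t)^{-\alpha},\qquad 0\le t<T.
$$
\end{lema}

\begin{proof}
We first show, by Kaplan's method, that if $p<m$ and \eqref{mean} holds, no nontrivial solution satisfies $u\le K$ for all $t\ge0$. Such a bound gives $au^p\ge K^{p-m}au^m$. By \eqref{weak}, for $R$ large the first Dirichlet eigenvalue of $-\Delta-K^{p-m}a$ in $B_R$ is negative, say $-\sigma$. Let $\varphi>0$ be its eigenfunction, with integral $1$. Then
$$
\frac d{dt}\int_{B_R}u\varphi\ge\sigma\int_{B_R}u^m\varphi\ge\sigma\Big(\int_{B_R}u\varphi\Big)^m.
$$
For $R$ large the integral is initially positive, so it blows up, a contradiction.

Thus $u$ is unbounded under either set of hypotheses. For $j$ large, let $t_j$ be the first time at which $\|u(\cdot,t)\|_\infty=2^j$. We claim that
$$
t_{j+1}-t_j\le C2^{-j(p-1)}.
$$
If not, choose $x_j$ with $u(x_j,t_j)\ge2^{j-1}$, taking $x_j=0$ when $p>m$. Along a subsequence, the functions
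$$
2^{-j}u\big(x_j+2^{j(m-p)/2}x,\ t_j+2^{-j(p-1)}t\big)
$$
are bounded by $2$ on time intervals that exhaust $\R$. A further subsequence converges to a nontrivial bounded solution in $\R^N\times\R$ of the equation with $a\equiv1$; for $p<m$ we use \eqref{weak} here. This contradicts the first paragraph if $p<m$, and Souplet's theorem if $p>m$.

Summing over $j$ gives $T<\infty$ and $T-t_j\le C2^{-j(p-1)}$, which is the upper bound. The lower bound follows by comparison with the solutions of $z'=a_1z^p$.
\end{proof}

Consequently the family \eqref{rescaled} is relatively compact, as $\lambda\to0$, for locally uniform convergence in $\R^N\times(-\infty,0)$. Let $\cS$ be its set of limits. It is nonempty, compact and invariant under scaling, and its elements solve the equation with $a\equiv1$. It remains to verify the other hypotheses of Theorem~\ref{teo-rigid}.

\subsection{The case $p<m$}

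Put $\tau=T-t$ and $\nu=(m-1)\alpha=1+2\beta$. By Lemma~\ref{lem-rate} the pressure satisfies $v<C_1\tau^{-\nu}$. A supersolution of
\begin{equation}\label{super}
v_t=(m-1)v\Delta v+|\nabla v|^2+C_2v^{1+1/\nu}
\end{equation}
is a supersolution for our problem if $C_2=C_2(m,p,a_1)$ is large.

\begin{lema}\label{lem-local}
Under the hypotheses of Theorem~\ref{teo-HS} there are $R$ and $C$ such that
$$
u(x,t)\le C\tau^{-\alpha/2}\qquad\text{for }|x|\ge R\tau^{-\beta}.
$$
If $u_0$ has compact support, we may take $C=0$.
\end{lema}

\begin{proof}
Let $s=x_1\tau^\beta$ and
$$
\bar v=\omega+\Psi,\qquad \omega=\omega_0\tau^{-\nu/2},\qquad \Psi=\varepsilon\tau^{-\nu}(R-s)_+^2.
$$
We work in the region $s>R-\ell$, where $\varepsilon\ell^2=C_1$ and $R>\ell$. There
$$
\tau\bar v_t\ge\frac\nu2\,\omega+\frac{2\beta(R-\ell)}\ell\,\Psi.
$$
The right-hand side of \eqref{super} evaluated at $\bar v$, multiplied by $\tau$, is at most
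$$
2(m-1)\varepsilon(\omega+\Psi)+4\varepsilon\Psi+C\omega_0^{1/\nu}T^{1/2}\omega+CC_1^{1/\nu}\Psi.
$$
So $\bar v$ is a supersolution if we choose first $\varepsilon$ and $\omega_0$ small, and then $R$ large.

On $s=R-\ell$ we have $\bar v>v$. At $t=0$ we have $\bar v\ge v$ in our region if $R$ is large, since $u_0$ tends to zero at infinity. If $u_0$ has compact support, this holds with $\omega_0=0$. By comparison, $v\le\omega$ for $s\ge R$. The same argument applies in every direction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-HS}]
Let $\hat u\in\cS$. By Lemmas~\ref{lem-rate} and~\ref{lem-local}, $\hat u(\cdot,t)$ vanishes for $|x|\ge R(-t)^{-\beta}$, and its maximum lies between two fixed positive multiples of $(-t)^{-\alpha}$.

The support shrinks to the origin as $t\to-\infty$, so we can use Aleksandrov's reflection principle, see \cite{V}. Let $|x|<|x'|$, and let $\Pi$ be the hyperplane that bisects the segment from $x$ to $x'$. The origin lies strictly on the side of $x$. Hence, for very negative times, so does the whole support. Comparing $\hat u$ with its reflection in $\Pi$ gives $\hat u(x,t)\ge\hat u(x',t)$ for all $t<0$. By continuity, $\hat u$ is radial and nonincreasing.

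Theorem~\ref{teo-rigid} now gives $\cS=\{U\}$. Thus $u_\lambda(\cdot,-1)\to\theta$ locally uniformly. By Lemma~\ref{lem-local} the convergence is uniform in $\R^N$, which is \eqref{conv}.

Let $u_0$ have compact support. The first inclusion in the theorem follows from \eqref{conv}. For the second, take $\tau_0>0$ and consider, for $\tau\le\tau_0$ and $s=x_1\tau^\beta>\xi_*$,
$$
\bar v=\varepsilon\tau^{-\nu}(\rho-s)_+,\qquad \rho=\xi_*+\frac\mu2+R\Big(\frac\tau{\tau_0}\Big)^{\beta/2}.
$$
Since $\nu>\beta$ and $\tau\rho_t\ge-\beta\rho/2$, where $\bar v>0$ we have
$$
\tau\bar v_t=\varepsilon\tau^{-\nu}\big(\nu(\rho-s)+\beta s+\tau\rho_t\big)\ge\tfrac12\beta\xi_*\,\varepsilon\tau^{-\nu}.
$$
The right-hand side of \eqref{super}, multiplied by $\tau$, is at most $(\varepsilon^2+C\varepsilon^{1+1/\nu})\tau^{-\nu}$. So for $\varepsilon$ small, independently of $\tau_0$, $\bar v$ is a weak supersolution.

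By \eqref{conv} we can choose $\tau_0$ so that $v<\frac12\varepsilon\mu\tau^{-\nu}$ whenever $\tau\le\tau_0$ and $|x|\tau^\beta\ge\xi_*$. Together with Lemma~\ref{lem-local}, this gives $v\le\bar v$ on the parabolic boundary of our region. Hence $u=0$ for $s\ge\rho$. Since $\rho\to\xi_*+\mu/2$ and the direction is arbitrary, the second inclusion follows.
\end{proof}

\subsection{The case $p>m$}

\begin{proof}[Proof of Theorem~\ref{teo-LS}]
The el\-e\-ments of $\cS$ are radially nonincreasing, and by Lemma~\ref{lem-rate} they satisfy hypothesis (1) of Theorem~\ref{teo-rigid}. We must exclude limits that are constant in space.

\textsc{Step $i)$} \emph{For $0<t<T$, we have $k>0$ at the points of $B_L$ where $u>0$.} Otherwise, by the strong maximum principle for \eqref{k}, on an initial time interval $u$ would coincide in $B_L$ with a positive solution $z(t)$ of $z'=z^p$. If $L=\infty$, this contradicts the hypothesis on $u_0$. If $L<\infty$, then outside $B_L$ we have $u\le z$, and $z$ is a strict supersolution there. Hopf's lemma gives $u_r<0$ at $r=L$ from the outside. This is impossible, since $u$ is $C^1$ in $x$ where it is positive.

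\textsc{Step $ii)$} \emph{Ordering with one fixed $A$.} Recall that $\beta<0$, and that $\xi_A$ is bounded for $A$ near $\kappa$. Fix a finite $R<L$. We can choose $t_0<T$ so that $W_{A,h}$ is flat for $r\ge R$ whenever $A$ is near $\kappa$,
$$
|h-T|\le\tfrac12(T-t_0)\qquad\text{and}\qquad t_0\le t<h.
$$
At time $t_0$, uniformly for these $h$, the function $W_{A,h}$ is bounded below by a positive constant, and $(W_{A,h})_r/r\to0$ as $A\downarrow\kappa$, by (C2). On the other hand, by Step $i)$, $-u_r/r$ has a positive lower bound on the part of $\overline{B_R}$ where $u(\cdot,t_0)$ is at least that constant.

So we can fix $A\in(\kappa,A_*)$ such that, for all these $h$, we have $\partial_rw_{A,h}>0$ at every zero of $w_{A,h}(\cdot,t_0)$ in $(0,R]$. Then $w_{A,h}(\cdot,t_0)$ is ordered. By Lemma~\ref{lem-sturm} it stays ordered for $t_0\le t<\min\{T,h\}$.

\textsc{Step $iii)$} \emph{Passage to the limit.} For any $h\in\R$, the scaling \eqref{rescaled} transforms $W_{A,T+\lambda h}$ into $W_{A,h}$, and Step $ii)$ applies once $\lambda$ is small. Hence $W_{A,h}^m-\hat u^m$ is ordered for every $\hat u\in\cS$, every $h$ and every $t<\min\{0,h\}$.

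If $\hat u(\cdot,t)$ were a constant, we could choose $h>t$ so that this constant lies strictly between the minimum and the maximum of $W_{A,h}(\cdot,t)$. The difference would then go from positive to negative values, a contradiction.

Theorem~\ref{teo-rigid} now shows that $u_\lambda(\cdot,-1)\to\theta$ locally uniformly. These functions are radially nonincreasing and $\theta$ tends to zero at infinity, so the convergence is uniform.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{teo-profile}]
Proposition~\ref{prop-ode} provides a profile $\theta$ with the stated properties. Let $\tilde\theta$ be any profile in the corresponding class. Then
$$
(1-t)^{-\alpha}\tilde\theta\big(x(1-t)^\beta\big)
$$
solves \eqref{main} with $a\equiv1$, $u_0=\tilde\theta$ and $T=1$. By Theorem~\ref{teo-HS} or Theorem~\ref{teo-LS}, $\tilde\theta=\theta$.
\end{proof}

\end{document}
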